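# A short proof of almost sure local well-posedness and scattering for the cubic NLS on ℝ⁴ with angularly randomized data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spitz proved that the cubic NLS on $\mathbb R^4$ is almost surely locally well-posed for $H^s$ data, $s>1/7$, randomized in frequency and angle. With a further randomization in physical space, he proved almost sure scattering for the defocusing equation when $s>5/7$. We give a short proof of both theorems from one weighted bound on the free evolution. The proof applies to either randomization and gives the larger ranges $s>0$ and $s>1/2$.

## 1. Introduction

Consider
$$
i\partial_tu+\Delta u=\mu\,\mathcal N(u),\qquad \mathcal N(u)=|u|^2u,\qquad x\in\mathbb R^4,\quad \mu=\pm1. \tag{1}
$$
Write $DG(t)=\int_0^te^{i(t-\tau)\Delta}G(\tau)\,d\tau$. A *solution* on an interval $I\ni0$ with datum $u_0\in L^2$ is a function $u\in L^\infty_{\rm loc}(I;L^4)$ such that $u=e^{it\Delta}u_0-i\mu D\mathcal N(u)$.

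### The randomizations

The letters $K,M,N$ denote elements of $2^{\mathbb Z}$. We use three decompositions.

- $P_M$ is the Littlewood–Paley projection, with radial symbol supported in $M/2\le|\xi|\le2M$.
- $\Box_j$, $j\in\mathbb Z^4$, is the Fourier multiplier $\psi(\xi-j)$, where $0\le\psi\in C_c^\infty$ and $\sum_j\psi(\cdot-j)=1$.
- $\Pi_\kappa$ is the orthogonal projection of $L^2(\mathbb R^4)$ onto the functions $\phi(r)b_\kappa(\theta)$. Here $(b_\kappa)$ is an orthonormal basis of $L^2(S^3)$ consisting of spherical harmonics, with $\sup_\kappa\|b_\kappa\|_{L^p(S^3)}<\infty$ for each $p<\infty$. The "good frames" of [BL, BK, Sp] have this property.

The Fourier transform preserves the range of each $\Pi_\kappa$ [SW, Ch. IV, Theorem 3.10]. Thus $\Pi_\kappa$ commutes with radial Fourier multipliers, as well as with radial weights.

Given $f\in H^s$, let $(f_\ell)$ be either

- **(A)** the single function $f$, or
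- **(B)** the family $f_\ell=\psi(\cdot-\ell)f$, $\ell\in\mathbb Z^4$.

For each $M$, let $(\gamma^M_{\ell,j,\kappa})$ be independent real mean-zero random variables satisfying $\mathbb Ee^{\lambda\gamma}\le e^{c\lambda^2}$ for all $\lambda\in\mathbb R$, with a common constant $c$. No independence between different $M$ is needed. Set
$$
f^\omega=\sum_Mf^\omega_M,\qquad f^\omega_M=\sum_{\ell,j,\kappa}\gamma^M_{\ell,j,\kappa}(\omega)\,\Box_j\Pi_\kappa P_Mf_\ell .
$$
Cases (A) and (B) are exactly the two randomizations of [Sp], where $\Pi_\kappa P_Mf_\ell$ is written out using Bessel functions. As in [Sp], fix a small $\delta>0$ and put
$$
\|v\|_{X(I)}^2=\sum_NN^2\Big(\|P_Nv\|_{L^{1/\delta}_tL_x^{2/(1-\delta)}}+\|P_Nv\|_{L^2_tL^4_x}\Big)^2 .
$$

**Theorem.** *Let $0<s<1$ and $f\in H^s(\mathbb R^4)$, and let $f^\omega$ be either randomization. The following hold almost surely.*

*(a) For either sign $\mu$, there is an open interval $I\ni0$ on which (1) has a unique solution with datum $f^\omega$ in the class*
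$$
e^{it\Delta}f^\omega+\big(C(I;\dot H^1)\cap X(I)\big). \tag{2}
$$

*(b) If $s>1/2$ and $\mu=1$, one can take $I=\mathbb R$, and there are $v_\pm\in H^1$ such that*
$$
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}(f^\omega+v_\pm)\|_{H^1}=0 .
$$

### Previous results

Spitz proved (a) for (A) and $s>1/7$, and (b) for (B) and $s>5/7$ with convergence in $\dot H^1$ [Sp, Theorems 1.1 and 1.2]. I know of no better ranges and no other proof for these randomizations on $\mathbb R^4$. Marsden [Ma] treats randomization (B) in dimensions above six.

For the Wiener randomization $\sum_j\gamma_j\Box_jf$, Bényi, Oh and Pocovnicu [BOP] proved local well-posedness for $s>3/5$. Dodson, Lührmann and Mendelson [DLM1] improved this to $s>1/3$; see [CFU] for higher-order expansions. For radial $f$, scattering was proved by Killip, Murphy and Visan [KMV] for $s>5/6$, and in [DLM1] for $s>1/2$. Both use the energy–Morawetz double bootstrap of [DLM2], as does the recent Hartree result [FYY].

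Shen, Soffer and Wu [SSW] obtain non-radial scattering for every $s\in\mathbb R$. They use a different randomization, on cubes that shrink at high frequency, so their theorem does not cover (A) or (B).

### What is new

The theorem contains both results of [Sp], enlarges both ranges, and shows that randomization in physical space is unnecessary. The main point is the proof, which has three simplifications.

1. **One random estimate.** A Schur test shows that the random data obey a radial Sobolev inequality even when $f$ is not radial. Classical local smoothing then gives all the bounds we need. This replaces the spherically averaged Strichartz estimates, mixed radial–angular spaces, mismatch estimates and $L^1_tL^\infty_x$ decay estimate of [Sp].
2. **One nonlinear estimate.** A telescoping sum replaces the eight trilinear estimates of [Sp].
3. **No bootstrap for the energy.** We apply the Morawetz inequality to $u$ itself, where it has no error terms. The energy then satisfies $E\lesssim E^{3/4}$. We work with smooth global solutions and pass to the limit, so (b) needs neither the existence part of (a) nor a blow-up criterion.

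Several ideas are borrowed. The square function bound (12) is from [KMV], and our energy identity is a rearrangement of the one used there. For radial $f$, the combination of a radial Sobolev inequality with local smoothing is due to [DLM1]. That Morawetz estimates apply to $u$ itself when $s>1/2$ is remarked in [SSW]. The telescoping device is Meyer's [Me], contraction in a weaker norm is Kato's [Ka], and comparison with the unforced equation follows [TVZ, BOP]. No result from [Sp], [KMV], [DLM1] or [SSW] is assumed.

## 2. Standard tools

We write $L^qL^p=L^q_t(I;L^p_x)$, $\|\cdot\|_p=\|\cdot\|_{L^p_x}$, and
$$
w(x)=\langle x\rangle^{2/3}.
$$

**Khintchine's inequality** [BT, Lemma 3.1]. For independent random variables as above, $\|\sum c_\alpha\gamma_\alpha\|_{L^q_\omega}\lesssim_q\|c\|_{\ell^2}$ when $2\le q<\infty$.

**Strichartz estimates** [KT]. With $S(I)=C_b(I;L^2)\cap L^2L^4$,
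$$
\|e^{it\Delta}g+DG\|_S\lesssim\|g\|_2+\|G\|_{L^1L^2+L^2L^{4/3}} . \tag{3}
$$
Let $Z(I)\subset S(I)$ be the Banach space with norm
$$
\|v\|_Z=\|v\|_S+\Big(\sum_NN^2\|P_Nv\|_S^2\Big)^{1/2}.
$$
The Littlewood–Paley inequality $\|g\|_4^2\lesssim\sum_N\|P_Ng\|_4^2$, its dual, and (3) give
$$
\|\nabla v\|_S\lesssim\|v\|_Z,\qquad \|e^{it\Delta}g+DG\|_Z\lesssim\|g\|_{H^1}+\|G\|_{L^2W^{1,4/3}} . \tag{4}
$$
Moreover $Z(I)\subset C(I;H^1)\cap X(I)$. Indeed, the Littlewood–Paley series of $\nabla v$ converges in $L^2$ uniformly in $t$, and $S\subset L^{1/\delta}L^{2/(1-\delta)}$ by Hölder's inequality.

**The Christ–Kiselev lemma** [CK]. Suppose an integral operator $G\mapsto\int_Ik(t,\tau)G(\tau)\,d\tau$ is bounded between Banach-valued spaces $L^p_t\to L^r_t$, with $p<r\le\infty$. Then so is the operator with $\int_0^t$ in place of $\int_I$, and the norm increases by at most a factor $C_{p,r}$.

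**Local smoothing** (Constantin–Saut [CS], Sjölin, Vega). For $2\le q\le\infty$,
$$
\|w^{-1}e^{it\Delta}P_Ng\|_{L^qL^2}\lesssim N^{-1/q}\|P_Ng\|_2 . \tag{5}
$$
We recall the proof. The case $q=\infty$ is trivial, so by Hölder it suffices to take $q=2$. Split $P_Ng$ in frequency into eight pieces $h$, on each of which some $\xi_k$ has a fixed sign and size $\gtrsim N$. Substitute $|\xi|^2$ for $\xi_k$ and use Plancherel in $t$ and the other three variables $x'$. This gives $\sup_{x_k}\|e^{it\Delta}h\|^2_{L^2_{t,x'}}\lesssim N^{-1}\|h\|_2^2$. Finally, $w^{-2}\le\langle x_k\rangle^{-4/3}$, which is integrable in $x_k$.

**The deterministic energy-critical theorem** ([RV, V], with the usual persistence of regularity). If $\mu=1$ and $u_0\in H^\infty=\bigcap_kH^k$, then (1) has a global solution. It lies in $C^1(\mathbb R;H^k)$ for all $k$, conserves $\|u\|_2$, and satisfies
$$
\|\nabla u\|_{S(\mathbb R)}\le\Lambda(\|\nabla u_0\|_2) \tag{6}
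$$
for a fixed nondecreasing function $\Lambda$. The proof in [Sp] also takes this theorem as an input.

**The Morawetz inequality** [LS]. These smooth solutions satisfy
$$
\int_I\!\int\frac{|u|^4}{\langle x\rangle}\,dx\,dt\lesssim\|u\|^2_{L^\infty(I;H^{1/2})} . \tag{7}
$$
To see this, take $m=\langle x\rangle$ in the standard identity
$$
\frac d{dt}\,2\operatorname{Im}\!\int\bar u\,\nabla m\cdot\nabla u=\int\Big(4\operatorname{Re}\sum_{j,k}m_{jk}\,\partial_j\bar u\,\partial_ku-(\Delta^2m)|u|^2+(\Delta m)|u|^4\Big).
$$
Here $m$ is convex, $\Delta m\ge3/m$, and $-\Delta^2m=3m^{-3}+6m^{-5}+15m^{-7}\geq0$. The differentiated quantity is $O(\|u\|_{H^{1/2}}^2)$, since multiplication by $\nabla m$ is bounded on $H^{1/2}$.

**Elementary inequalities.** The chain rule gives the pointwise bounds
$$
\begin{aligned}
|\mathcal N(g)-\mathcal N(h)|&\lesssim(|g|+|h|)^2|g-h|,\\
|\nabla(\mathcal N(g)-\mathcal N(h))|&\lesssim|g|^2|\nabla(g-h)|+(|g|+|h|)\,|g-h|\,|\nabla h| .
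\end{aligned} \tag{8}
$$
The embedding $\dot H^1\subset L^4$, applied to $|g|^2$, gives
$$
\|g\|_8^2\lesssim\|g\|_4\|\nabla g\|_4 . \tag{9}
$$
In particular $Z\subset L^4L^8$. By (8) and Hölder,
$$
\|\mathcal N(g)-\mathcal N(h)\|_{4/3}\lesssim(\|g\|_8^2+\|h\|_8^2)\|g-h\|_2 . \tag{10}
$$
Every solution has $\mathcal N(u)\in L^\infty_{\rm loc}L^{4/3}$, so by (3) it lies in $S$ on compact intervals. Hence (3), (10) and Gronwall's inequality, applied to $\|u-u'\|^2_{S([0,t])}$, show that any two solutions in $L^4L^8$ satisfy
$$
\|u-u'\|_{S}\lesssim\|u(0)-u'(0)\|_2\,\exp\big(C\|u\|_{L^4L^8}^4+C\|u'\|_{L^4L^8}^4\big). \tag{11}
$$

## 3. The random estimate

**Lemma 1** (radial Sobolev inequality for random data). *Let $2\le p,q<\infty$, $0\le a\le1$ and $\sum_\ell\|g_\ell\|_2^2<\infty$. Then, uniformly in $M$,*
$$
\Big\|\langle x\rangle^a\sum_{\ell,j,\kappa}\gamma^M_{\ell,j,\kappa}\Box_j\Pi_\kappa g_\ell\Big\|_{L^q_\omega L^p_x}^2\lesssim\sum_\ell\big\|\langle x\rangle^{a-\frac32+\frac3p}g_\ell\big\|_2^2 .
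$$

*Proof.* We may assume $q\ge p$ and, by Fatou's lemma, consider finite partial sums. By the Minkowski and Khintchine inequalities and the triangle inequality in $L^{p/2}$, the left side is at most a constant times
$$
\sum_{\ell,\kappa}\Big\|\langle x\rangle^{2a}\sum_j|\Box_j\Pi_\kappa g_\ell|^2\Big\|_{p/2}.
$$
Fix $\ell,\kappa$ and write $g=\Pi_\kappa g_\ell=\phi(r)b_\kappa(\theta)$.

We have $\Box_jg(x)=\int e^{ij\cdot y}\check\psi(y)g(x-y)\,dy$, where $\check\psi$ is a Schwartz function. Tile $\mathbb R^4$ by cubes $Q$ of side $2\pi$. Parseval's identity on each cube, followed by Cauchy–Schwarz, gives
$$
\sum_j|\Box_jg(x)|^2\lesssim\Big(\sum_Q\|\check\psi\,g(x-\cdot)\|_{L^2(Q)}\Big)^2\lesssim\int\langle x-y\rangle^{-12}|g(y)|^2\,dy . \tag{12}
$$
Since $\langle x\rangle^{2a}\lesssim\langle x-y\rangle^2\langle y\rangle^{2a}$, it follows that
$$
\langle x\rangle^{2a}\sum_j|\Box_jg(x)|^2\lesssim\int_0^\infty\langle r\rangle^{2a}|\phi(r)|^2\,A_r(|b_\kappa|^2)(x)\,r^3dr,
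$$
where
$$
A_r\chi(x)=\int_{S^3}\langle x-r\theta\rangle^{-10}\chi(\theta)\,d\theta .
$$

The kernel of $A_r$ has integral $O(1)$ in $x$. Its integral in $\theta$ is $O(\langle r\rangle^{-3})$, because the set of $\theta$ for which $r\theta$ lies in a given unit cube has measure $O(\langle r\rangle^{-3})$. By Schur's test,
$$
\|A_r\|_{L^{p/2}(S^3)\to L^{p/2}(\mathbb R^4)}\lesssim\langle r\rangle^{-3+6/p}.
$$
As $\|b_\kappa\|_{L^p(S^3)}\lesssim1$, we obtain
$$
\Big\|\langle x\rangle^{2a}\sum_j|\Box_jg|^2\Big\|_{p/2}\lesssim\int_0^\infty\langle r\rangle^{2a-3+\frac6p}|\phi(r)|^2r^3dr=\big\|\Pi_\kappa\big(\langle x\rangle^{a-\frac32+\frac3p}g_\ell\big)\big\|_2^2 .
$$
Sum in $\kappa$ by orthogonality, and then in $\ell$. ∎

In both cases (A) and (B) we have $\sum_\ell\|f_\ell\|_{H^s}^2\lesssim\|f\|_{H^s}^2$. This is clear for $s=0,1$ and follows in between by interpolation. By independence,
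$$
\mathbb E\|f_M^\omega\|_2^2\lesssim\sum_\ell\|P_Mf_\ell\|_2^2\lesssim \langle M\rangle^{-2s}\|f\|_{H^s}^2 . \tag{13}
$$
The middle expression is summable in $M$, and $f^\omega_M$ has frequencies in $M/2\le|\xi|\le2M$. Thus $\sum_Mf_M^\omega$ converges in $L^2$ almost surely. Put
$$
v_0=\sum_{M<1}f^\omega_M\in H^\infty,\qquad F_M=e^{it\Delta}f_M^\omega\quad(M\ge1),\qquad \|g\|_Y=\|g\|_4+\|wg\|_\infty .
$$

If $\hat g$ is supported in $|\xi|\le2M$ with $M\ge1$, the weighted Bernstein inequalities
$$
\|wg\|_\infty\lesssim M^{4/p}\|wg\|_p,\qquad\|\nabla g\|_Y\lesssim M\|g\|_Y \tag{14}
$$
hold. Indeed, write $g=M^4k(M\cdot)*g$ with a fixed Schwartz function $k$, and use $w(x)\lesssim w(M(x-y))\,w(y)$ and Young's inequality.

**Proposition 2.** *Let $0<\sigma<s$. Almost surely there is $C_\omega<\infty$ such that, for all $M\ge1$ and with $I=\mathbb R$,*
$$
\|F_M\|_{L^\infty L^2}+\|F_M\|_{L^\infty Y}+M^{1/2}\|F_M\|_{L^2Y}\le C_\omega M^{-\sigma}. \tag{15}
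$$

*Proof.* Choose $18\le p<\infty$ with $6/p<s-\sigma$, and let $q\in\{2,p\}$. Apply Lemma 1 to $g_\ell=e^{it\Delta}P_Mf_\ell$, once in $L^4_x$ with $a=0$ and once in $L^p_x$ with $a=2/3$. The exponents on the right are $-\frac34$ and $-\frac56+\frac3p$, both at most $-\frac23$. Together with (14), this gives
$$
\|F_M(t)\|_{L^q_\omega Y}\lesssim M^{4/p}\Big(\sum_\ell\|w^{-1}e^{it\Delta}P_Mf_\ell\|_2^2\Big)^{1/2}.
$$
Take the $L^q_t$ norm. By Fubini, Minkowski, (5) and (13),
$$
\|F_M\|_{L^q_\omega L^q_tY}\lesssim M^{\frac4p-\frac1q-s}\|f\|_{H^s}.
$$
The time frequencies of $F_M$ lie in $[-4M^2,0]$, so Bernstein's inequality in $t$ gives $\|F_M\|_{L^\infty Y}\lesssim M^{2/p}\|F_M\|_{L^pY}$.

Hence the left side $\alpha_M$ of (15) satisfies $\mathbb E\alpha_M\lesssim M^{6/p-s}\|f\|_{H^s}$. Therefore $\sum_{M\ge1}M^\sigma\alpha_M$ has finite expectation and is almost surely finite. ∎

The rest of the paper is deterministic. Fix $0<\sigma<s$, with $\sigma>1/2$ in part (b), and fix $\omega$ for which $v_0\in H^\infty$ and (15) holds. Implicit constants may now depend on $\sigma$, $C_\omega$ and $v_0$.

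## 4. Proof of (a)

Let $I=(-T,T)$ with $T\le1$, and let $F=\sum_{M\ge1}F_M$. By (15), this series converges absolutely in $L^\infty Y\cap L^2Y$, and so in $L^\infty L^4\cap L^2L^4\cap L^4L^8$. Put $\varepsilon=\sigma/2<1/2$.

**Lemma 3.** *For every $M\ge1$,*
$$
\|DG\|_Z\lesssim(TM)^\varepsilon\Big(M^{1/2}\|wG\|_{L^2L^2}+M^{-1/2}\|w\nabla G\|_{L^2L^2}\Big).
$$

*Proof.* Let $1/q=1/2-\varepsilon$, so that $q'<2$. Compose the dual of (5) with the homogeneous estimate in (3). The Christ–Kiselev lemma and Hölder's inequality in time then give
$$
\|P_NDG\|_S\lesssim N^{-1/q}\|wG\|_{L^{q'}L^2}\lesssim T^\varepsilon N^{\varepsilon-1/2}\|wG\|_{L^2L^2}.
$$
The same bound applies to $\nabla G$, so
$$
N\|P_NDG\|_S\lesssim (TN)^\varepsilon\min\big(N^{1/2}\|wG\|_{L^2L^2},\ N^{-1/2}\|w\nabla G\|_{L^2L^2}\big).
$$
Sum the first bound over $N\le M$ and the second over $N>M$. Finally, $\|DG\|_S\lesssim\|G\|_{L^1L^2}\lesssim T^{1/2}\|wG\|_{L^2L^2}$. ∎

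**Lemma 4.** *If $\|v\|_Z\le R$, then $\|D(\mathcal N(F+v)-\mathcal N(v))\|_Z\lesssim_RT^\varepsilon$.*

*Proof.* Set $u_M=v+\sum_{1\le K\le M}F_K$, so that $u_{1/2}=v$, and set $U=|v|+\sum_{K\ge1}|F_K|$. By (4), (14) and (15), for $M\geq1$,
$$
\|U\|_{L^\infty L^4}\lesssim_R1,\qquad\|\nabla u_{M/2}\|_{L^2L^4}\lesssim_RM^{1/2}.
$$
Since $u_M\to F+v$ in $L^\infty L^4\cap L^2L^4$, we have in $L^2L^{4/3}$
$$
\mathcal N(F+v)-\mathcal N(v)=\sum_{M\ge1}G_M,\qquad G_M=\mathcal N(u_M)-\mathcal N(u_{M/2}).
$$
By (8), Hölder's inequality, (14) and (15),
$$
\begin{aligned}
\|wG_M\|_{L^2L^2}&\lesssim\|U\|_{L^\infty L^4}^2\|wF_M\|_{L^2L^\infty}\lesssim_RM^{-1/2-\sigma},\\
\|w\nabla G_M\|_{L^2L^2}&\lesssim\|U\|_{L^\infty L^4}^2\|w\nabla F_M\|_{L^2L^\infty}\\
&\quad+\|U\|_{L^\infty L^4}\|wF_M\|_{L^\infty L^\infty}\|\nabla u_{M/2}\|_{L^2L^4}\lesssim_RM^{1/2-\sigma}.
\end{aligned}
$$
Lemma 3 gives $\|DG_M\|_Z\lesssim_RT^\varepsilon M^{-\sigma/2}$, which is summable. ∎

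**Existence.** Let $L=e^{it\Delta}v_0\in Z(\mathbb R)$ and $0<\eta\le1$. The ball
$$
\mathcal B=\{v:\|v-L\|_{Z(I)}\le\eta\}
$$
is complete in the metric of $S(I)$, by Fatou's lemma for the sum over $N$. Its elements have $Z$ norm at most $R=1+\|L\|_{Z(\mathbb R)}$. Choose $T$ so that, on $I$,
$$
\|L\|_{L^4L^8}+\|F\|_{L^4L^8}\le\eta,\qquad T^\varepsilon\le\eta^2 .
$$
Then $\|v\|_{L^4L^8}\lesssim\eta$ on $\mathcal B$. Define $\Phi v=L-i\mu D\mathcal N(F+v)$. By (4) and Lemma 4,
$$
\|\Phi v-L\|_Z\lesssim\|v\|_{L^4L^8}^2\|v\|_{L^\infty H^1}+T^\varepsilon\lesssim\eta^2 .
$$
By (3) and (10),
$$
\|\Phi v-\Phi v'\|_S\lesssim\eta^2\|v-v'\|_S .
$$
For small $\eta$, the map $\Phi$ is therefore a contraction of $\mathcal B$. If $v$ is its fixed point, then $u=F+v$ solves (1) with datum $f^\omega$, and
$$
u-e^{it\Delta}f^\omega=v-L\in Z(I)\subset C(I;H^1)\cap X(I).
$$

**Uniqueness.** Let $I\ni0$ be any interval and $z\in C(I;\dot H^1)\cap X(I)$. Then $z\in L^\infty_{\rm loc}L^4$ and $\nabla z\in L^2L^4$, so $z\in L^4_{\rm loc}L^8$ by (9). Since $e^{it\Delta}f^\omega=L+F$, the whole class (2) lies in $L^\infty_{\rm loc}L^4\cap L^4_{\rm loc}L^8$. Uniqueness follows from (11) on compact subintervals. ∎

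## 5. Proof of (b)

Now $\mu=1$ and $\sigma>1/2$. Let $F^n=\sum_{1\le M\le2^n}F_M$. Let $u^n$ be the smooth global solution with datum $v_0+F^n(0)\in H^\infty$, and put $v^n=u^n-F^n$. By (15),
$$
\beta(t):=\sum_{M\ge1}M\|F_M(t)\|_Y\quad\text{belongs to }L^2(\mathbb R).
$$
By (14) and (15),
$$
\|F^n(t)\|_Y+\|\nabla F^n(t)\|_Y\lesssim\beta(t),\qquad\|F^n(t)\|_{H^{1/2}}+\|F^n(t)\|_4\lesssim1 . \tag{16}
$$
All constants in this section are independent of $n$. We drop the superscript $n$ in Steps 1 and 2.

### Step 1. The energy is bounded

Let
$$
\mathcal E(t)=\tfrac12\|\nabla v\|_2^2+\tfrac14\|u\|_4^4,\qquad E_T=1+\sup_{|t|\le T}\mathcal E(t)<\infty .
$$
By (16), $\mathcal E(0)\lesssim1$. Since $iv_t=-\Delta v+\mathcal N(u)$ and $F_t=i\Delta F$,
$$
\mathcal E'=\operatorname{Re}\int(-\Delta v+\mathcal N(u))\,\overline{v_t}+\operatorname{Re}\int\mathcal N(u)\,\overline{F_t}=\operatorname{Re}\int\mathcal N(u)\,\overline{i\Delta F}.
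$$
Integrating by parts gives
$$
|\mathcal E'|\le3\int|u|^2\big(|\nabla v|+|\nabla F|\big)|\nabla F|\,dx. \tag{17}
$$

Conservation of mass and (16) give $\|u\|_2+\|v\|_2\lesssim1$. Hence, on $[-T,T]$,
$$
\|u\|_{H^{1/2}}^2\lesssim1+\|v\|_2\|v\|_{H^1}\lesssim E_T^{1/2}.
$$
As $w^2\ge\langle x\rangle$, the Morawetz inequality (7) yields $\|w^{-1}|u|^2\|_{L^2L^2}\lesssim E_T^{1/4}$ on this interval. Integrating (17) and using (16), we find
$$
\begin{aligned}
E_T&\lesssim1+\|w\nabla F\|_{L^2L^\infty}\|w^{-1}|u|^2\|_{L^2L^2}\|\nabla v\|_{L^\infty L^2}+\|\nabla F\|_{L^2L^\infty}^2\|u\|_{L^\infty L^2}^2\\
&\lesssim E_T^{3/4}.
\end{aligned}
$$
Thus $E_T\lesssim1$, uniformly in $T$. With Sobolev's inequality, this gives
$$
\|u(t)\|_4+\|v(t)\|_4+\|\nabla v(t)\|_2\lesssim1\qquad(t\in\mathbb R). \tag{18}
$$

### Step 2. A global space-time bound

Let $\eta>0$ be small. Split $\mathbb R$ into finitely many intervals $J$, independent of $n$, with $\|\beta\|_{L^2(J)}\le\eta$. Fix one such $J$ and a point $t_0\in J$. Let $V$ be the smooth global solution of (1) with $V(t_0)=v(t_0)$. By (6) and (18), $\|\nabla V\|_{S(\mathbb R)}\lesssim1$.

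The difference $z=v-V$ vanishes at $t_0$ and solves
$$
(i\partial_t+\Delta)z=[\mathcal N(u)-\mathcal N(v)]+[\mathcal N(v)-\mathcal N(V)] .
$$
At each time, (8), (16) and (18) give
$$
\|\nabla[\mathcal N(u)-\mathcal N(v)]\|_{4/3}\lesssim\|u\|_4^2\|\nabla F\|_4+(\|u\|_4+\|v\|_4)\|F\|_\infty\|\nabla v\|_2\lesssim\beta .
$$
Similarly, using also (9) and Sobolev's inequality,
$$
\begin{aligned}
\|\nabla[\mathcal N(v)-\mathcal N(V)]\|_{4/3}&\lesssim\|v\|_8^2\|\nabla z\|_2+(\|v\|_4+\|V\|_4)\|z\|_4\|\nabla V\|_4\\
&\lesssim(\|\nabla z\|_4+\|\nabla V\|_4)\|\nabla z\|_2 .
\end{aligned}
$$
For $t\in J$ with $t\ge t_0$, put $y(t)=\|\nabla z\|_{S([t_0,t])}^2$. By (3),
$$
y(t)\lesssim\eta^2+\int_{t_0}^t\big(\|\nabla z\|_4^2+\|\nabla V\|_4^2\big)\,y(\tau)\,d\tau .
$$
Gronwall's inequality gives $y(t)\le C\eta^2e^{C(1+y(t))}$, with $C$ independent of $\eta$, $J$ and $n$.

Fix $\eta$ so that $C\eta^2e^{2C}<1$. Then $y$ never equals $1$. It is continuous and $y(t_0)=0$, so $y<1$ throughout. The same argument applies for $t\le t_0$. Hence $\|\nabla v\|_{L^2(J;L^4)}\lesssim1$.

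Summing over the intervals $J$ and using (16), (18) and (9), we obtain on all of $\mathbb R$
$$
\|u^n\|_{L^\infty L^4}+\|\nabla u^n\|_{L^2L^4}+\|u^n\|_{L^4L^8}\lesssim1 . \tag{19}
$$

### Step 3. Passing to the limit

The data $u^n(0)$ converge to $f^\omega$ in $L^2$. By (19) and (11) with $u'=0$, each $u^n$ lies in $S(\mathbb R)$. By (11) again, the sequence is Cauchy there.

Its limit $u$ satisfies (19), by weak lower semicontinuity. By (10), $\mathcal N(u^n)\to\mathcal N(u)$ in $L^2L^{4/3}$, so $u$ is a global solution with datum $f^\omega$. Moreover, on $\mathbb R$,
$$
\|\mathcal N(u)\|_{L^2W^{1,4/3}}\lesssim\|u\|_{L^\infty L^4}^2\|u\|_{L^2W^{1,4}}<\infty .
$$
By (4),
$$
u-e^{it\Delta}f^\omega=-iD\mathcal N(u)\in Z(\mathbb R)\subset C(\mathbb R;H^1)\cap X(\mathbb R).
$$
Applying (4) on intervals $[t_1,t_2]$ with $t_1,t_2\to\pm\infty$ shows that the integrals
$$
v_\pm=-i\int_0^{\pm\infty}e^{-i\tau\Delta}\mathcal N(u(\tau))\,d\tau
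$$
converge in $H^1$. Since $e^{it\Delta}$ is unitary on $H^1$, this is the asserted scattering. Uniqueness was proved in Section 4. ∎

## References

- **[BOP]** Á. Bényi, T. Oh, O. Pocovnicu, On the probabilistic Cauchy theory of the cubic nonlinear Schrödinger equation on $\mathbb R^d$, $d\ge3$, *Trans. Amer. Math. Soc. Ser. B* 2 (2015), 1–50.
- **[BK]** N. Burq, J. Krieger, Randomization improved Strichartz estimates and global well-posedness for supercritical data, arXiv:1902.06987.
- **[BL]** N. Burq, G. Lebeau, Injections de Sobolev probabilistes et applications, *Ann. Sci. Éc. Norm. Supér.* 46 (2013), 917–962.
- **[BT]** N. Burq, N. Tzvetkov, Random data Cauchy theory for supercritical wave equations I, *Invent. Math.* 173 (2008), 449–475.
- **[CFU]** J.-B. Casteras, J. Földes, G. Uraltsev, Higher order expansion for the probabilistic local well-posedness theory for a cubic nonlinear Schrödinger equation, arXiv:2401.08872.
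- **[CK]** M. Christ, A. Kiselev, Maximal functions associated to filtrations, *J. Funct. Anal.* 179 (2001), 409–425.
- **[CS]** P. Constantin, J.-C. Saut, Local smoothing properties of dispersive equations, *J. Amer. Math. Soc.* 1 (1988), 413–439.
- **[DLM1]** B. Dodson, J. Lührmann, D. Mendelson, Almost sure local well-posedness and scattering for the 4D cubic nonlinear Schrödinger equation, *Adv. Math.* 347 (2019), 619–676.
- **[DLM2]** B. Dodson, J. Lührmann, D. Mendelson, Almost sure scattering for the 4D energy-critical defocusing nonlinear wave equation with radial data, *Amer. J. Math.* 142 (2020), 475–504.
- **[FYY]** Y. Feng, Y. Ye, H. Yang, Almost sure scattering for the energy-critical Hartree equation with radial data below the energy space, arXiv:2611.26639.
- **[Ka]** T. Kato, On nonlinear Schrödinger equations, *Ann. Inst. H. Poincaré Phys. Théor.* 46 (1987), 113–129.
- **[KT]** M. Keel, T. Tao, Endpoint Strichartz estimates, *Amer. J. Math.* 120 (1998), 955–980.
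- **[KMV]** R. Killip, J. Murphy, M. Visan, Almost sure scattering for the energy-critical NLS with radial data below $H^1(\mathbb R^4)$, *Comm. Partial Differential Equations* 44 (2019), 51–71.
- **[LS]** J.-E. Lin, W. Strauss, Decay and scattering of solutions of a nonlinear Schrödinger equation, *J. Funct. Anal.* 30 (1978), 245–263.
- **[Ma]** K. Marsden, Almost sure scattering of the energy critical NLS in $d>6$, arXiv:2207.01399.
- **[Me]** Y. Meyer, Remarques sur un théorème de J.-M. Bony, *Rend. Circ. Mat. Palermo* (2), Suppl. 1 (1981), 1–20.
- **[RV]** E. Ryckman, M. Visan, Global well-posedness and scattering for the defocusing energy-critical nonlinear Schrödinger equation in $\mathbb R^{1+4}$, *Amer. J. Math.* 129 (2007), 1–60.
- **[SSW]** J. Shen, A. Soffer, Y. Wu, Almost sure scattering for the nonradial energy-critical NLS with arbitrary regularity in 3D and 4D cases, arXiv:2111.11935.
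- **[Sp]** M. Spitz, Almost sure local wellposedness and scattering for the energy-critical cubic nonlinear Schrödinger equation with supercritical data, arXiv:2110.11051.
- **[SW]** E. M. Stein, G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press, 1971.
- **[TVZ]** T. Tao, M. Visan, X. Zhang, The nonlinear Schrödinger equation with combined power-type nonlinearities, *Comm. Partial Differential Equations* 32 (2007), 1281–1343.
- **[V]** M. Visan, Global well-posedness and scattering for the defocusing cubic nonlinear Schrödinger equation in four dimensions, *Int. Math. Res. Not.* 2012, no. 5, 1037–1067.
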